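\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Exact statistics of a solitonic gas]{Exact statistics of a solitonic gas of arbitrary density in the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave field of a KdV solitonic gas is studied analytically, without assuming that the gas is rarefied. We prove that finite-gap solutions with random phases converge in the thermodynamic limit to a stationary random field. The Laplace transform of its probability distribution is an explicit Fredholm determinant. This gives finite formulas for all statistical moments, hence for the skewness and kurtosis. Moreover, interactions are shown to lower every moment of order $n\geq3$, both in the gas and in any multi-soliton solution. Finally, for diluted condensates, whose density ranges from zero to the critical value, the elevation is shown to follow exactly a beta distribution.

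\bigskip
\noindent\textbf{Key words and phrases:} solitonic gas; KdV equation; thermodynamic limit; probability distribution; statistical moments; Fredholm determinant
\end{abstract}

\subjclass[2010]{35Q53, 76B25, 60G10}
\maketitle
\tableofcontents

\section{Introduction}

Solitons of the Korteweg--de Vries (KdV) equation survive their collisions. A large random ensemble of them can therefore be treated as a gas, as proposed by V.~\textsc{Zakharov} (1971) \cite{Zak}. A dense gas is defined through the thermodynamic limit of finite-gap solutions \cite{EKMV,El03}, and it is described by a spectral density of states. An observer, however, measures the free surface elevation. Passing from the spectrum to the statistics of the elevation is difficult, because overlapping solitons do not add linearly.

\textsc{Dutykh} \& \textsc{Pelinovsky} (2014) \cite{DP} simulated a gas of two hundred solitons. They found that the distribution of the elevation is nearly stationary, and they estimated its first four moments by neglecting the overlap of solitons. The measured skewness and kurtosis were somewhat below these estimates. A drop of the third and fourth moments also occurs in two-soliton collisions \cite{PSS}. \textsc{Tarasova} \& \textsc{Slunyaev} \cite{TS} observed it numerically for orders three to seven, with up to fifty solitons.

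For a dense KdV gas the mean and the variance are known \cite{El16}, as are the averages of conserved densities and fluxes \cite{BDE,CERT}. The determination of the probability distribution is singled out as an open problem in the review \cite{El21}. The existence of the limiting wave field itself is set aside as a separate problem in \cite{EKPZ}. More is known for nonlinear Schr\"odinger equations. In the defocusing case the distribution of the intensity was derived from the quantum Bose gas \cite{DBDM}. In the focusing case the kurtosis was computed in \cite{CERTRS}, and \textsc{Congy} \& \textsc{El} (2026) \cite{CE} obtained the distribution for a class of non-propagating gases. They use an ansatz which is linear in the density of states and is calibrated on the condensate, and they leave propagating gases and other equations for future work. To our knowledge, neither the distribution nor the kurtosis of a general dense KdV gas has been determined. In this study we:
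\begin{itemize}
\item prove that the thermodynamic limit exists as a stationary random field, and find its one-point distribution (Theorem~\ref{t:main});
\item compute all its moments in finite form (Theorem~\ref{t:mom});
\item prove that the non-interacting estimates of the moments of order $n\geq3$ are strict upper bounds (Theorem~\ref{t:drop});
\item obtain an elementary Probability Density Function (PDF) for a family of gases covering all subcritical densities (Theorem~\ref{t:beta}).
\end{itemize}

Section~\ref{s:model} defines the gas and establishes some properties of the underlying solutions. The four theorems are stated and proved in Section~\ref{s:res}. Their scope is discussed in Section~\ref{s:concl}.

\section{Mathematical model}\label{s:model}

The integrable model of \cite{DP} is $\eta_t+\St\eta\eta_x+\eta_{xxx}=0$, where $\eta$ is the elevation and $\St$ is the Stokes--Ursell number. The function $u=\St\eta/6$ has the same skewness and kurtosis as $\eta$, and it solves
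\begin{equation}\label{e:kdv}
u_t+6uu_x+u_{xxx}=0 .
\end{equation}
The soliton $u=2k^2\sech^2\bigl(k(x-4k^2t)\bigr)$ corresponds to an elevation of amplitude $12k^2/\St$.

Fix $K>0$. Take $0<k_1<\dots<k_N$, put $c_j:=k_j^2$, and choose disjoint \emph{bands} $[c_j-d_j,c_j+d_j]\subset(0,K^2)$ with $d_j>0$. The $j$-th \emph{gap} is $[c_{j-1}+d_{j-1},c_j-d_j]$, where $k_0=c_0=d_0=0$. Set
\[
R(z):=z\prod_{j=1}^N\bigl((z-c_j)^2-d_j^2\bigr).
\]
We use three classical facts of finite-gap theory \cite{FFM,GH}.
\begin{itemize}
\item[(F1)] The real finite-gap potentials $u$ for which the spectrum of $\partial_x^2+u$ consists of $(-\infty,0]$ and the bands form an $N$-dimensional torus. All flows of the KdV hierarchy, including the shift in $x$, act on it by translations.
\item[(F2)] Such a solution has one Dirichlet eigenvalue $z_j(x,t)$ in each gap. The polynomial $F(z):=\prod_j(z-z_j)$ satisfies
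\[
2FF_{xx}-F_x^2-4(z-u)F^2=-4R,\qquad F_t=2u_xF-(4z+2u)F_x .
\]
In particular, $u=2\sum_j(c_j-z_j)$.
\item[(F3)] Under the Haar measure of the torus (uniformly distributed phases), the density of $(z_1,\dots,z_N)$ on the product of the gaps is proportional to the Jacobian of the Abel map,
\[
\prod_{i<j}(z_j-z_i)\prod_j|R(z_j)|^{-1/2}.
\]
\end{itemize}
We denote this random solution by $u_N$, and the expectation by $\av{\cdot}_N$.

\subsection{Thermodynamic limit}

Let $\varphi$ be a probability density on $[0,K]$, and let $\tau$ be continuous on $[0,K]$ with $\tau_0:=\min\tau>0$. The numbers $k_j,d_j$ now depend on $N$. We adopt the standard scaling \cite{Ven,El03} in the following form:
\begin{itemize}
\item[(H1)] $N^{-1}\sum_j\delta_{k_j}\to\varphi(k)\,\ud k$ weakly;
\item[(H2)] $k_m-k_j\geq\gamma\bigl((m-j)/N\bigr)^q$ for $0\leq j<m\leq N$, with fixed $\gamma>0$ and $q\geq1$;
\item[(H3)] $\max_j|N^{-1}\log(1/d_j)-\tau(k_j)|\to0$.
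\end{itemize}
By H\"older's inequality, the quantiles of any $\varphi\in L^{1+\epsilon}$, $\epsilon>0$, satisfy (H1) and (H2).

A kernel $X(k,k')$ acts on $\mathcal H:=L^2(\varphi\,\ud k)$ by $g\mapsto\int X(k,k')g(k')\varphi(k')\,\ud k'$. Define
\[
G(k,k'):=\log\Bigl|\frac{k+k'}{k-k'}\Bigr|=2\int_0^\infty\sin(ky)\sin(k'y)\,\frac{\ud y}{y},
\qquad T:=\tau+G .
\]
The quantile function $\mathsf k$ of $\varphi$ satisfies $|\mathsf k(\xi)-\mathsf k(\xi')|\geq\gamma|\xi-\xi'|^q$, so $G$ is Hilbert--Schmidt on $\mathcal H$. The sine representation shows that $G$ is a nonnegative operator. Hence $T\geq\tau_0$ is invertible, and we may put
\begin{equation}\label{e:Om}
f_j:=\varphi\,T^{-1}k^{2j+1},\qquad
\Omega_{ij}:=\int k^{2i+1}f_j(k)\,\ud k=\Omega_{ji},\qquad i,j\geq0 .
\end{equation}
With $\sigma:=\tau/\varphi$, these functions solve on $\{\varphi>0\}$ the equations
\begin{equation}\label{e:ndr}
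\sigma(k)f_j(k)+\int G(k,k')f_j(k')\,\ud k'=k^{2j+1}.
\end{equation}
For $j=0,1$ these are the dispersion relations of \cite{El03,CERT}. Thus $f:=f_0$ is the density of states, $4f_1$ is the spectral flux, and $\rho:=\int f\,\ud k$ is the number of solitons per unit length.

\begin{remark}\label{r:any}
No smallness is assumed. Let $f\geq0$ be any nonzero bounded function with compact support in $(0,K)$, such that $\int Gf\,\ud k'<k$ on this support. It is obtained by taking $\varphi=f/\rho$ and, on the support, $\tau=(k-\int Gf\,\ud k')/\rho$. The limiting case $\int Gf\,\ud k'=k$ is the condensate, the densest gas with a given support \cite{CERT}.
\end{remark}

\subsection{Properties}

\subsubsection{Local spectral moments}

Let
\begin{equation}\label{e:H}
H(z):=\prod_{j=1}^N\frac{z-z_j}{\sqrt{(z-c_j)^2-d_j^2}}=1+\frac12\sum_{l\geq0}A_l\,z^{-l-1},
\end{equation}
where each root behaves like $z$ at infinity. Primes on functions of $x$ denote $x$-derivatives. By (F2),
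\begin{equation}\label{e:GD}
2HH''-H'^2-4(z-u)H^2=-4z .
\end{equation}
This is the usual identity for the diagonal Green function $H/(2\sqrt z)$. It also holds for an $N$-soliton solution, for which $H=1+\sum_j2k_j\psi_j^2/(z-k_j^2)$. Here $\psi_j$ are the real eigenfunctions of $\partial_x^2+u$, normalized in $L^2(\R)$. In both cases $A_0=u>0$. We define
\begin{equation}\label{e:BC}
B_l:=\tfrac12A_l',\qquad C_l:=B_l'-A_{l+1}+uA_l,\qquad Y_l:=A_{l+1}-\tfrac12uA_l .
\end{equation}

\begin{lemma}\label{l:pos}
For finite-gap and multi-soliton solutions, and for all $l\geq0$,
\begin{gather}
C_l'=2B_{l+1}-2uB_l,\qquad Y_l-C_l=\frac12\sum_{i+j=l-1}(A_iC_j-B_iB_j),\label{e:id}\\
B_l^2\leq A_lC_l,\qquad 0\leq C_l\leq Y_l,\qquad 0\leq C_0A_l\leq uY_l .\label{e:ineq}
\end{gather}
In particular, $C_0=Y_0$ and $Q:=4(A_0C_0-B_0^2)=u^3+uu''-u'^2\geq0$.
\end{lemma}

\begin{proof}
By \eqref{e:BC},
\begin{align*}
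H_1&:=\tfrac12H'=\tfrac12\sum_l B_lz^{-l-1},\\
H_2&:=\tfrac12H''-(z-u)H=-z+\tfrac u2+\tfrac12\sum_l C_lz^{-l-1}.
\end{align*}
Equation \eqref{e:GD} reads $HH_2-H_1^2=-z$, and its derivative gives $H_2'=2(z-u)H_1$. Comparing coefficients yields \eqref{e:id}. For $l=0$ we get $A_1=(u''+3u^2)/4$ and $C_0=(u''+u^2)/4$, whence the expression for $Q$.

Next, $H=1+\frac12\int\nu(\ud y)/(z-y)$ with a measure $\nu$ on $y>0$. The numbers $A_l,B_l,C_l$ are the $l$-th moments of $\nu$, $\nu_1:=\nu'/2$ and $\nu_2:=\nu''/2-(y-u)\nu$. We claim that the matrix measure
$\bigl(\begin{smallmatrix}\nu&\nu_1\\ \nu_1&\nu_2\end{smallmatrix}\bigr)$
is nonnegative. In the finite-gap case \eqref{e:H} gives $H(y+\mathrm i0)=-\mathrm i|H|$ inside the bands. So $\nu$ has the positive density $2|H|/\pi$ there, and \eqref{e:GD} becomes $\nu\nu_2-\nu_1^2=4y/\pi^2>0$. In the soliton case the matrix measure has at $y=k_j^2$ the atom $4k_j(\psi_j,\psi_j')^{\top}(\psi_j,\psi_j')$. This proves the claim.

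It follows that $A_l,C_l\geq0$ and $B_l^2\leq A_lC_l$. Hence $A_iC_j+A_jC_i\geq2|B_iB_j|$, and \eqref{e:id} gives $C_l\leq Y_l$. Finally, Chebyshev's inequality $A_1A_l\leq A_0A_{l+1}$ gives $C_0A_l=(A_1-u^2/2)A_l\leq uY_l$.
\end{proof}

\subsubsection{Uniform bounds}

Estimates of the following type are known for reflectionless potentials \cite{Mar}. We give a direct proof.

\begin{lemma}\label{l:bd}
We have $0<u_N\leq2K^2$ and $|\partial_x^n\partial_t^mu_N|\leq L^{n+m+1}(n+m)!$, where $L$ depends only on $K$.
\end{lemma}

\begin{proof}
The first bound follows from $c_{j-1}\leq z_j<c_j$. By scaling we may take $K=1$. Then $\nu$ and $\nu_2$ are carried by $(0,1)$, so $A_l\leq A_0\leq2$, $C_l\leq C_0\leq A_1\leq2$ and $|B_l|\leq2$. By (F2),
\[
\partial_tA_l=4B_0A_l-4A_0B_l-8B_{l+1}.
\]
Together with \eqref{e:BC} and \eqref{e:id}, this expresses each first derivative of $A_l,B_l,C_l$ as a polynomial in the variables $A_i,B_i,C_i$. Its degree, and the sum of the moduli of its coefficients, are bounded by a number $M$ independent of $l$. By induction, a derivative of $A_0$ of order $n$ has degree at most $1+nM$ and coefficient sum at most $M^{2n}n!$. Since all variables are bounded by $2$, the lemma follows.
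\end{proof}

\subsubsection{Reduction of local averages}

The algebraic statement behind the next lemma was put forward by \textsc{Babelon}, \textsc{Bernard} \& \textsc{Smirnov} (1997) \cite{BBS}; see also \cite{Nak}. Our proof uses the symbolic calculus of \cite{GD}.

\begin{lemma}\label{l:red}
For every polynomial $P(u,u',u'',\dots)$ there is a polynomial $\tilde P$, independent of $N$ and of the bands, such that $\av{P}_N=\av{\tilde P(A_0,A_1,\dots)}_N$.
\end{lemma}

\begin{proof}
Give $u^{(n)}$ degree $1$ and weight $n+2$. By \eqref{e:BC}, \eqref{e:id} and induction, $4^lA_l$ is a differential polynomial of weight $2l+2$, equal to $u^{(2l)}$ plus terms of higher degree. The flows of the hierarchy are the derivations $\partial_j$ which commute with $\partial_x$ and satisfy $\partial_ju=4^jA_j'$. By (F1), $\av{\partial_jP}_N=0$ for every $P$.

Identify $u^{(n_1)}\cdots u^{(n_r)}$ with the symmetrization of $\xi_1^{n_1}\cdots\xi_r^{n_r}$. This is a linear bijection between differential polynomials homogeneous of degree $r$ and symmetric polynomials in $r$ variables. The degree-preserving part of $\partial_j$ becomes multiplication by $\sum_i\xi_i^{2j+1}$.

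Symmetric polynomials are generated by power sums. So each of them is the sum of a symmetric polynomial in $\xi_1^2,\dots,\xi_r^2$ and of symmetric multiples of odd power sums. The first summand corresponds to a polynomial in the even derivatives of $u$. Consequently, if $P$ has degree $r$ and weight $w$, then
\[
P=P_*(A_0,A_1,\dots)+\sum_j\partial_jP_j+(\text{terms of weight $w$ and degree}>r)
\]
for some polynomials $P_*$, $P_j$. The degree cannot exceed $w/2$, so the iteration of this step terminates.
\end{proof}

\section{Analytical results}\label{s:res}

\subsection{Probability distribution}

\begin{theorem}\label{t:main}
Under {\rm(H1)--(H3)}, $u_N$ converges in law in $C^\infty(\R^2)$ to a random field $u$. Its realizations are real-analytic solutions of \eqref{e:kdv} with $0\leq u\leq2K^2$. Its law is invariant under shifts of $x$ and $t$, and depends only on the numbers $\Omega_{ij}$. For all $x$, $t$ and $s\in\mathbb C$,
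\begin{equation}\label{e:main}
\av{e^{su(x,t)}}=\det\bigl(I+T^{-1}D_s\bigr),\qquad
D_s(k,k'):=2k'\int_0^k\frac{e^{2s(k'^2-p^2)}-1}{k'^2-p^2}\,\ud p ,
\end{equation}
where $D_s$ is of trace class on $\mathcal H$.
\end{theorem}

For imaginary $s$ this is the characteristic function, so \eqref{e:main} determines the distribution. We first treat a wider class of averages. Let $\Phi$ be analytic in a disc centred at $0$ of radius greater than $K^2$. Expand
\[
2k'\,\frac{e^{\Phi(k'^2)-\Phi(p^2)}-1}{k'^2-p^2}=\sum_{a,b\geq0}e_{ab}\,p^{2a}k'^{\,2b+1}.
\]
The singularity is removable, so $\sum|e_{ab}|K^{2a+2b}<\infty$. Therefore
\begin{equation}\label{e:DPhi}
D_\Phi(k,k'):=\sum_{a,b\geq0}\frac{e_{ab}}{2a+1}\,k^{2a+1}k'^{\,2b+1}
\end{equation}
is a series of rank-one operators which converges in trace norm. For $\Phi(y)=2sy$ it equals $D_s$.

\begin{lemma}\label{l:det}
As $N\to\infty$,
\[
\Bigl\langle\exp\sum_{j=1}^N\bigl(\Phi(c_j)-\Phi(z_j)\bigr)\Bigr\rangle_N\longrightarrow\det(I+T^{-1}D_\Phi).
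\]
\end{lemma}

\begin{proof}
\emph{Step 1: an exact formula.} Let $w_l(z):=|z-c_l|\bigl((z-c_l)^2-d_l^2\bigr)^{-1/2}$ outside the $l$-th band, and $w_l:=0$ on it. Put $w:=\prod_lw_l$ and
\[
M_{jm}(\Phi):=\int_0^{k_j}w(p^2)\,e^{\Phi(c_m)-\Phi(p^2)}\,\frac{2k_m\,\ud p}{k_m^2-p^2},\qquad 1\leq j,m\leq N .
\]
The polynomials $P_m(z):=\prod_{l\neq m}(z-c_l)$ form a basis of the polynomials of degree less than $N$. So the Vandermonde product in (F3) is a nonzero constant times $\det[P_m(z_j)]$. On each gap,
\[
P_m(z)\,|R(z)|^{-1/2}=\pm\frac{w(z)}{\sqrt z\,(c_m-z)},
\]
with a sign which depends only on the gap. Integrate the $j$-th row against $e^{-\Phi(z_j)}$ over the $j$-th gap, and multiply the $m$-th column by $k_me^{\Phi(c_m)}$. Then replace the $j$-th row by the sum of the first $j$ rows, and set $z=p^2$. The constants and signs cancel on normalization, so the average in the lemma equals
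\begin{equation}\label{e:ratio}
\det M(\Phi)/\det M(0).
\end{equation}

\emph{Step 2: the matrix $M(0)$.} Call a quantity \emph{negligible} if it is exponentially small in $N$, uniformly in all indices. This property survives multiplication by powers of $N$. By (H3), $d_l$ is negligible and $\log(1/d_l)=O(N)$.

Put $\ell:=\gamma^2N^{-2q}/2$. By (H2), the intervals $J_l:=(c_l-\ell,c_l+\ell)$ are disjoint and lie in $(\ell,\infty)$. Outside $J_l$, the difference $w_l-1$ is negligible. Hence, up to a negligible relative error, $w$ equals $w_l$ on $J_l$ and equals $1$ outside all the $J_l$. Direct integration gives
\begin{gather*}
\int_0^\ell|w_l(c_l\pm y)-1|\,\ud y\leq2d_l,\\
\int_0^\ell w_l(c_l\pm y)\,\frac{\ud y}{y}=\arcosh\frac{\ell}{d_l}=\log\frac1{d_l}+O(\log N).
\end{gather*}
In particular, $\epsilon_N:=\int_0^K|w(p^2)-1|\,\ud p$ is negligible. Now write
\[
M_{jm}(0)=\int_0^{c_j}\frac{w(z)\,\ud z}{c_m-z}+\int_0^{k_j}\frac{2w(p^2)\,\ud p}{k_m+p}.
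\]
The following evaluations hold up to negligible errors. The second integral is $2\log(1+k_j/k_m)$. In the first one, $w$ may be replaced by $w_m$ on $J_m$ and by $1$ elsewhere. If $m>j$, the interval $J_m$ is not met. If $m<j$, it contributes zero by symmetry. In both cases the first integral is $\log(c_m/|c_m-c_j|)$. If $m=j$, it is $\log(c_j/\ell)+\arcosh(\ell/d_j)$. Thus, uniformly in the indices,
\begin{equation}\label{e:M0}
M_{jm}(0)=G(k_j,k_m)+o(1)\quad(j\neq m),\qquad M_{jj}(0)=N\tau(k_j)+o(N).
\end{equation}

\emph{Step 3: the limit.} Identify $\mathcal H$ with $L^2(0,1)$ by $g\mapsto g\circ\mathsf k$. For $\xi,\xi'\in(0,1)$ write $j=\lceil N\xi\rceil$ and $m=\lceil N\xi'\rceil$. By (H1), $k_j\to\mathsf k(\xi)$ almost everywhere. Let $\tau_N$ be the multiplication by $M_{jj}(0)/N$. Let $G_N$ and $D_N$ have the kernels $(1-\delta_{jm})M_{jm}(0)$ and $M_{jm}(\Phi)-M_{jm}(0)$, and put $T_N:=\tau_N+G_N$.

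On the $N$-dimensional space of step functions, $T_N$ and $T_N+D_N$ act as $M(0)/N$ and $M(\Phi)/N$. On its orthogonal complement both act as $\tau_N$. So \eqref{e:ratio} equals $\det(I+T_N^{-1}D_N)$.

For $j\neq m$ we have $|j-m|/N\geq|\xi-\xi'|/2$. By (H2) and \eqref{e:M0}, the kernel of $G_N$ is then dominated by $\mathrm{const}+q\log(1/|\xi-\xi'|)$. Hence $G_N\to G$ in Hilbert--Schmidt norm. Also $\tau_N\to\tau$ boundedly and almost everywhere, with $\tau_N\geq\tau_0-o(1)$. It follows that $T_N\to T$ strongly and $\operatorname{Re}T_N\geq\tau_0-o(1)$. Therefore the operators $T_N^{-1}$ are uniformly bounded for large $N$, and they converge strongly to $T^{-1}$.

The kernel of $D_N$ is
\[
\sum_{a,b}e_{ab}\Bigl(\int_0^{k_j}w(p^2)\,p^{2a}\,\ud p\Bigr)k_m^{2b+1},
\]
and the integral differs from $k_j^{2a+1}/(2a+1)$ by at most $K^{2a}\epsilon_N$. Each rank-one term thus converges in trace norm to the corresponding term of \eqref{e:DPhi}. Its norm is at most $\mathrm{const}\cdot|e_{ab}|K^{2a+2b}$, which is summable. So $D_N\to D_\Phi$, and hence $T_N^{-1}D_N\to T^{-1}D_\Phi$, in trace norm. The Fredholm determinant is continuous in this norm \cite{Sim}.
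\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By interlacing, $X_l:=\sum_j(c_j^l-z_j^l)$ lies in $[0,K^{2l}]$. Lemma~\ref{l:det} with polynomial $\Phi$ shows that the joint Laplace transforms of these bounded variables converge. Hence so do their joint moments. Truncating \eqref{e:DPhi}, we find
\begin{equation}\label{e:trunc}
\det(I+T^{-1}D_\Phi)=\lim_{n\to\infty}\det\Bigl[\delta_{ac}+\sum_{b=0}^n\frac{e_{ab}}{2a+1}\,\Omega_{bc}\Bigr]_{a,c=0}^n ,
\end{equation}
so the limits depend only on the $\Omega_{ij}$. By \eqref{e:H}, uniformly on $|z|\geq2K^2$,
\begin{equation}\label{e:HX}
H(z)=(1+o(1))\prod_j\frac{z-z_j}{z-c_j}=(1+o(1))\exp\sum_{l\geq1}\frac{X_l}{l\,z^l}.
\end{equation}
Thus each $A_l$ is a fixed polynomial in $X_1,\dots,X_{l+1}$, up to a uniformly small error. By Lemma~\ref{l:red}, $\av{P}_N$ converges for every differential polynomial $P$, to a limit determined by the $\Omega_{ij}$.

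Let $\mathcal X$ be the set of solutions of \eqref{e:kdv} with $0\leq u\leq2K^2$ which obey the derivative bounds of Lemma~\ref{l:bd}. It is compact in $C^\infty(\R^2)$, the topology being that of locally uniform convergence of all derivatives. Its elements are real-analytic, so by \eqref{e:kdv} they are determined by their $x$-derivatives at the origin. By the Stone--Weierstrass theorem, differential polynomials evaluated at the origin are dense in $C(\mathcal X)$. The laws of $u_N$ therefore converge weakly on $\mathcal X$. Shift invariance is inherited from (F1). Finally, $u_N=2X_1$, and Lemma~\ref{l:det} with $\Phi(y)=2sy$ gives \eqref{e:main}.
\end{proof}

We record one more case of Lemma~\ref{l:det}. For $\Phi(y)=-\log(1-y/z)$ with $|z|=2K^2$, the kernel $D_\Phi=2kk'/(z-k'^2)$ has rank one. By \eqref{e:HX}, $\av{H(z)}_N\to1+2\sum_l\Omega_{0l}z^{-l-1}$ boundedly on this circle. We recover the known averages of the conserved densities:
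\begin{equation}\label{e:Al}
\av{A_l}_N\to4\,\Omega_{0l}=4\int k^{2l+1}f\,\ud k .
\end{equation}

\subsection{Statistical moments}

Let $\mu_n:=\av{u^n}$.

\begin{theorem}\label{t:mom}
For every $n\geq1$,
\begin{equation}\label{e:mom}
\mu_n=2^nn!\sum\det\Bigl[\frac1{a_i+b_j+1}\Bigr]_{i,j=1}^r\det\bigl[\Omega_{a_ib_j}\bigr]_{i,j=1}^r\prod_{i=1}^r\frac{2(-1)^{a_i}}{(2a_i+1)\,a_i!\,b_i!}.
\end{equation}
The sum is finite. It runs over $r\geq1$ and over integers $a_1>\dots>a_r\geq0$, $b_1>\dots>b_r\geq0$ with $\sum_i(a_i+b_i+1)=n$. In particular,
\begin{gather}
\mu_1=4\,\Omega_{00},\qquad \mu_2=\frac{16}3\,\Omega_{01},\qquad
\mu_3=\frac{96}5\,\Omega_{02}-\frac{32}3\,\Omega_{11},\label{e:m3}\\
\mu_4=\frac{192}7\,\Omega_{03}-\frac{64}5\,\Omega_{12}-\frac{128}3\bigl(\Omega_{00}\Omega_{11}-\Omega_{01}^2\bigr).\label{e:m4}
\end{gather}
\end{theorem}

\begin{proof}
For $\Phi(y)=2sy$ the binomial formula gives
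\[
e_{ab}=\frac{2(-1)^a(2s)^{a+b+1}}{a!\,b!\,(a+b+1)}.
\]
The series \eqref{e:DPhi}, and hence the limit \eqref{e:trunc}, converges locally uniformly in $s$. Expand the finite determinant in \eqref{e:trunc} in principal minors, and apply the Cauchy--Binet formula to each minor. The coefficient of $s^n$ does not depend on the truncation once its order is at least $n$. Multiplied by $n!$, it is \eqref{e:mom}. For $n\leq3$ only $r=1$ occurs. For $n=4$ there is also one term with $r=2$, namely $a=b=(1,0)$.
\end{proof}

The exact skewness and kurtosis,
\[
\varsigma=\frac{\mu_3-3\mu_1\mu_2+2\mu_1^3}{(\mu_2-\mu_1^2)^{3/2}},\qquad
\varkappa=\frac{\mu_4-4\mu_1\mu_3+6\mu_1^2\mu_2-3\mu_1^4}{(\mu_2-\mu_1^2)^2},
\]
thus require only the density of states $f_0$ and the spectral flux $4f_1$.

\begin{remark}
The values of $\mu_1$ and $\mu_2$ are those of \cite{El16}. The value of $\mu_3$ can also be deduced from an averaged density and an averaged flux \cite{BDE}, namely $\av{u^3-\frac12u_x^2}=\frac{32}5\Omega_{02}$ and $\av{4u^3-3u_x^2}=\frac{64}3\Omega_{11}$. This is an independent check of \eqref{e:mom}. From $\mu_4$ on, the moments contain terms which are nonlinear in such averages.
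\end{remark}

\subsection{Effect of the interactions}

For one soliton, $\int u^n\,\ud x=\beta_nk^{2n-1}$ with $\beta_n:=4^n(n-1)!/(2n-1)!!$. Neglecting the overlap of solitons therefore gives
\[
\mu_n^{\rm free}:=\beta_n\int k^{2n-1}f\,\ud k .
\]
For $n\leq4$ these are the estimates of \cite[Section~3.1]{DP}, written for $u$. By \eqref{e:m3} they are exact for $n=1,2$.

\begin{theorem}\label{t:drop}
Let $n\geq3$ be an integer.
\begin{itemize}
\item[(a)] Every $N$-soliton solution with $N\geq2$ satisfies $\int_\R u^n\,\ud x<\beta_n\sum_jk_j^{2n-1}$ at all times.
\item[(b)] Every gas of Theorem~\ref{t:main} satisfies $\mu_n<\mu_n^{\rm free}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $[\,\cdot\,]$ denote $\int\cdot\,\ud x$ for a multi-soliton solution, and $\av{\cdot}_N$ for a finite-gap one. In both cases $[(u^mB_l)']=0$ for integers $m,l\geq0$. By \eqref{e:BC} this means
\begin{equation}\label{e:ibp}
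\bigl[u^m(uA_l-A_{l+1})\bigr]=\bigl[u^m(C_l+2mB_0B_l/u)\bigr].
\end{equation}
By \eqref{e:ineq}, $C_l\leq Y_l$ and $B_0^2B_l^2\leq uC_0A_lC_l\leq u^2Y_l^2$. So the right-hand side is at most $(2m+1)[u^mY_l]$. Inserting the definition of $Y_l$, we obtain
\begin{equation}\label{e:step}
[u^{m+1}A_l]\leq\frac{4(m+1)}{2m+3}\,[u^mA_{l+1}].
\end{equation}
For $l=0$ we have $C_0=Y_0$ and $B_0^2/u=Y_0-Q/(4u)$. Then \eqref{e:ibp} gives, for $m\geq1$, the equality
\[
[u^{m+2}]+\frac m{2m+3}\,[u^{m-1}Q]=\frac{4(m+1)}{2m+3}\,[u^mA_1].
\]
Take $m=n-2$ here, and apply \eqref{e:step} with $(m,l)=(n-3,1),\dots,(0,n-2)$. The result is
\begin{equation}\label{e:quant}
[u^n]+\frac{n-2}{2n-1}\,[u^{n-3}Q]\leq\frac{\beta_n}4\,[A_{n-1}].
\end{equation}
For a multi-soliton solution, $[A_{n-1}]=4\sum_jk_j^{2n-1}$. For the gas, Theorem~\ref{t:main} and \eqref{e:Al} allow us to pass to the limit in \eqref{e:quant}, and the right-hand side becomes $\mu_n^{\rm free}$. The inequality $Q\geq0$ also passes to the limit. It remains to show that the term containing $Q$ is not zero.

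Suppose that $u\geq0$ and $u^{n-3}Q=0$ for all $x$. Wherever $u>0$ we then have $(\log u)''=-u$. The solutions of this equation are $2k^2\sech^2\bigl(k(x-x_0)\bigr)$, and they never vanish. So $u$ is either zero or a single soliton, which proves (a).

In the gas, $\av{u^{n-3}Q}=0$ would imply, by stationarity and continuity, that almost every $u(\cdot,0)$ has this form. Then $u(x,0)\to0$ as $x\to\infty$, and bounded convergence gives $\mu_1=0$. This contradicts $\mu_1=4\Omega_{00}>0$.
\end{proof}

Part (a) establishes, for all orders and all collisions, the decrease observed in \cite{PSS,TS}. By part (b), the estimates of $\mu_3/\mu_2^{3/2}$ and $\mu_4/\mu_2^2$ used in \cite{DP} are always too large.

The size of the drop in a rarefied gas is easily found. In the setting of Remark~\ref{r:any}, let $\rho\to0$ with $\varphi$ fixed. Writing $f_j=v_jf$, equation \eqref{e:ndr} becomes
\[
v_j(k)=k^{2j}+\frac1k\int G(k,k')\bigl(v_j(k)-v_j(k')\bigr)f(k')\,\ud k' .
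\]
The integral operator has norm $O(\rho)$ on bounded functions. One iteration, inserted in \eqref{e:m3} and \eqref{e:m4}, gives
\begin{align*}
\mu_3^{\rm free}-\mu_3&=\frac{16}3\iint(k^2-k'^2)^2\,G\,f(k)f(k')\,\ud k\,\ud k'+O(\rho^3),\\
\mu_4^{\rm free}-\mu_4&=\iint(k^2-k'^2)^2\Bigl(\frac{32}5(k^2+k'^2)\,G+\frac{64}3kk'\Bigr)f(k)f(k')\,\ud k\,\ud k'+O(\rho^3).
\end{align*}

\subsection{An explicit probability density}

The \emph{diluted condensates} introduced in \cite{CERT} have the density of states
\begin{equation}\label{e:dil}
f(k)=\frac{\lambda k}{\pi\sqrt{1-k^2}},\qquad 0<k<1,\quad 0<\lambda<1 .
\end{equation}
They connect the rarefied gas ($\lambda\to0$) with the condensate ($\lambda\to1$). Put $k=\cos\theta$. We shall use the classical Chebyshev identity
\begin{equation}\label{e:cheb}
\frac1\pi\int_0^{\pi/2}G(\cos\theta,\cos\theta')\cos n\theta'\,\ud\theta'=\frac{\cos n\theta}{n},\qquad n=1,3,5,\dots
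\end{equation}
Its case $n=1$ shows that \eqref{e:dil} corresponds, with any $K>1$, to
\[
\varphi=\frac2{\pi\sqrt{1-k^2}}\ \text{ on }(0,1),\qquad \tau=\frac1\alpha,\qquad \alpha:=\frac{\lambda}{2(1-\lambda)} .
\]
Since $\varphi\in L^{3/2}$, Theorem~\ref{t:main} applies.

\begin{theorem}\label{t:beta}
In the gas \eqref{e:dil}, $u/2$ has the beta distribution with parameters $(\alpha,\alpha+1)$. In other words, the PDF of $u$ is
\begin{equation}\label{e:pdf}
\mathcal P(u)=\frac{\Gamma(2\alpha+1)}{4^\alpha\,\Gamma(\alpha)\,\Gamma(\alpha+1)}\;u^{\alpha-1}(2-u)^\alpha,\qquad 0<u<2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z(s)$ be the determinant \eqref{e:main}. Take $s>0$ so small that $T+D_s$ is invertible. The kernel $\partial_sD_s=4k'e^{2sk'^2}\int_0^ke^{-2sp^2}\ud p$ has rank one. Jacobi's formula therefore gives
\begin{equation}\label{e:jac}
\partial_s\log Z=4\int_0^1k\,e^{2sk^2}h(k)\,\ud k ,
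\end{equation}
where $h$ is the unique solution with $h/\varphi\in\mathcal H$ of
\begin{equation}\label{e:h}
\sigma h+\int_0^1(G+D_s)(k,k')\,h(k')\,\ud k'=\int_0^ke^{-2sp^2}\,\ud p,\qquad \sigma=\frac{\pi\sin\theta}{2\alpha}.
\end{equation}
We look for it in the form
\[
h=\frac{e^{-2sk^2}g(\theta)}{\pi\sin\theta},\qquad g=\sum_{i\geq0}g_i\cos(2i+1)\theta ,
\]
with rapidly decreasing coefficients. Then \eqref{e:jac} reads $\partial_s\log Z=g_0$.

Both sides of \eqref{e:h} vanish at $k=0$, so it suffices to satisfy its $k$-derivative. In the sense of principal values, $\partial_k(G+D_s)=e^{2s(k'^2-k^2)}\partial_kG$. Multiply the differentiated equation by $2\alpha e^{2sk^2}\sin\theta$, and use $\sin\theta\,\partial_k=-\partial_\theta$ and \eqref{e:cheb}. We get
\[
-\partial_\theta g-2s\,g\sin2\theta+2\alpha\sum_{i\geq0}g_i\sin(2i+1)\theta=2\alpha\sin\theta .
\]
In terms of the coefficients this is
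\[
(2\alpha+2i+1)\,g_i-s\,(g_{i-1}-g_{i+1})=2\alpha\,\delta_{i0},\qquad g_{-1}:=g_0 .
\]
The modified Bessel functions satisfy $s(I_{r-1}-I_{r+1})=2rI_r$, and they decrease faster than exponentially in $r$. With $\omega:=\alpha-\frac12$, the required solution is therefore
\[
g_i=\frac{2\alpha\,I_{\omega+1+i}(s)}{s\,\bigl(I_\omega(s)-I_{\omega+1}(s)\bigr)} .
\]
We also have $\partial_s(s^{-\omega}I_\omega)=s^{-\omega}I_{\omega+1}$ and $\partial_s(s^{-\omega}I_{\omega+1})=s^{-\omega}(I_\omega-2\alpha I_{\omega+1}/s)$. Hence $g_0$ is the logarithmic derivative of
\[
e^ss^{-\omega}(I_\omega-I_{\omega+1})=e^s(1-\partial_s)(s^{-\omega}I_\omega).
\]
By Poisson's integral, $s^{-\omega}I_\omega(s)$ is a constant multiple of $\int_{-1}^1e^{sy}(1-y^2)^{\alpha-1}\ud y$. Thus
\[
Z(s)=\mathrm{const}\cdot\int_{-1}^1e^{s(1+y)}(1-y)(1-y^2)^{\alpha-1}\,\ud y
\]
for small $s>0$, and for all $s$ by analyticity. The substitution $u=1+y$ and the condition $Z(0)=1$ give \eqref{e:pdf}.
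\end{proof}

The first moments of \eqref{e:pdf} are
\[
\mu_1=\mu_2=\lambda,\qquad \mu_3=\frac{\lambda(4-3\lambda)}{3-2\lambda},\qquad \mu_4=\frac{\lambda(6-5\lambda)}{3-2\lambda}.
\]
The same values follow from \eqref{e:m3} and \eqref{e:m4}, since \eqref{e:cheb} diagonalizes $T$. Consequently,
\[
\varsigma=\frac{4(1-\lambda)^{3/2}}{\sqrt\lambda\,(3-2\lambda)},\qquad
\varkappa=\frac6{\lambda(3-2\lambda)}-3 .
\]
As $\lambda\to0$ we recover the laws $\varsigma\propto\rho^{-1/2}$ and $\varkappa\propto\rho^{-1}$ of \cite{DP}. A dense gas behaves differently. For $\frac12<\lambda<1$ its kurtosis is \emph{below} the Gaussian value $3$, with the minimum $\frac73$ at $\lambda=\frac34$.

Let us return to the elevation $\eta$, and rescale \eqref{e:dil} so that the largest soliton amplitude is $a_{\max}$. Then $\lambda=\pi\rho\sqrt{12/(\St\,a_{\max})}$. At fixed $\rho$ and $a_{\max}$ the skewness increases with $\St$, as found in \cite{DP} for rarefied gases. The kurtosis increases with $\St$ when $\lambda<\frac34$, but decreases when $\lambda>\frac34$.

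\section{Conclusions and perspectives}\label{s:concl}

We showed that the thermodynamic limit of finite-gap KdV solutions defines a stationary random field, and that its one-point distribution is given by the determinant \eqref{e:main}. The rarefied-gas estimates of the skewness and kurtosis are thereby replaced with exact formulas, valid at any subcritical density. Interactions leave the first two moments unchanged and strictly lower all the higher (uncentred) ones. For diluted condensates the distribution is elementary. It shows that a large kurtosis, and its growth with the Stokes--Ursell number, need not persist at high density.

These results concern the integrable equation only, and the KdV--BBM model simulated in \cite{DP} is not covered. Our averages are ensemble averages. We have not proved that the limiting field is ergodic, nor that an initially well-separated train of solitons relaxes to it. Both questions deserve further study. Theorem~\ref{t:main} also shows that the correlation function and the power spectrum are determined by the numbers $\Omega_{ij}$, and it would be useful to find them in closed form.

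\end{document}
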